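\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp geometric conditions for compactness]{Sharp geometric conditions for compactness of the complex Green operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munasinghe and Straube obtain compactness of the complex Green operator from flows of length $a$ that clear balls of radius $a^{C_3}$, $C_3<1+2/\dim M$, of weakly pseudoconvex points. We enlarge this range in every dimension. When the Levi form has at most one zero eigenvalue, we show that the optimal radius is $a^2$ for general flows of bounded speed and $\exp(-C/a^2)$ for flows with constant coefficients. For comparable eigenvalues in CR-dimension at least two, no bound on the radius is needed. A further criterion, based on complex tangential loops, yields a smooth bounded pseudoconvex domain in $\C^2$ with compact Green and $\db$-Neumann operators that has neither property $(P)$ nor property $(\widetilde P)$.
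\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth compact pseudoconvex CR-submanifold of $\C^n$ of hypersurface type, of CR-dimension $m-1$. We are concerned with the compactness estimates for its complex Green operator on $(0,q)$-forms: for every $\varepsilon>0$,
\begin{equation}\label{CE}
\|u\|\le\varepsilon\big(\|\db_Mu\|+\|\db_M^*u\|\big)+C_\varepsilon\|u\|_{-1},\quad u\in \operatorname{dom}(\db_M)\cap \operatorname{dom}(\db_M^*).
\end{equation}
Here $u\perp\ker\db_M$ if $q=0$, and $u\perp\ker\db_M^*$ if $q=m-1$.

One route to \eqref{CE} is potential theoretic. It uses Catlin's property $(P)$, which McNeal relaxed, for domains, to property $(\widetilde P)$ (\cite{Cat,McN,RS,S12}). A geometric route was opened by Straube \cite{S04} for the $\db$-Neumann problem in $\C^2$, extended to $\C^n$ in \cite{MS07}, and carried over to $M$ by Munasinghe and Straube \cite{MS}. One asks that the weakly pseudoconvex points in a ball of radius $\rho$ can be moved to strictly pseudoconvex points by a complex tangential flow of length $a$. The requirement in \cite{MS} is $\rho\gtrsim a^{C_3}$ with $C_3<1+2/(2m-1)$; we know of no later improvement (see \cite{BS} for a survey). On boundaries whose Levi form has at most one zero eigenvalue, such flows are necessary for compactness apart from the bound on $\rho$ (\cite[Remark 2]{MS}), and Matheos' example shows that some bound is needed (\cite{Mat,FS}, \cite[Remark 1]{S04}). Our first two theorems determine that bound.

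The geometric route was motivated in \cite{S04} by the question whether compactness implies $(\widetilde P)$. Christ and Fu \cite{CF} proved that it implies $(P)$ on smooth complete Hartogs domains in $\C^2$. Wang, Yuan, and Zhang \cite{WYZ} recently gave a counterexample in $\C^3$. Their boundary contains an analytic disc, which in $\C^2$ is incompatible with compactness. We give a geometric criterion in which the flows need not leave the weakly pseudoconvex set, and we use it to answer the question negatively in $\C^2$.

Throughout, $H$ is the real bundle of complex tangential vectors, $L$ is the Levi form, $\lambda_0$ is its smallest eigenvalue, and $K=\{\lambda_0=0\}$. The flow of a real field $Z$ is $\F^t_Z$, and the complex Hessian of $\psi$ is $\Hs_\psi$. As in \cite{MS}, \emph{when $m=2$ we assume that $\db_M$ has closed range}. This holds whenever $M$ is orientable (\cite{Bar}).

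Sections \ref{flows} and \ref{one} state the results. Sections \ref{p1}--\ref{p4} prove the four theorems in turn.

\section{Results for arbitrary CR-dimension}\label{flows}

Fix smooth tangential fields $X_1,\dots,X_s$ of type $(1,0)$ with
\[
L(X_k,\overline{X_k})\le C\lambda_0 .
\]
They need only be given near $K$; a cutoff makes them global. Let $Y_1,\dots,Y_{2s}$ be their real and imaginary parts, and put $|Yu|^2=\sum|Y_ku|^2$.

Let $a_j,\rho_j>0$ with $a_j\to0$. The \emph{flow condition} holds if there is a constant $C_1$ such that for all $j$ and all $P\in K$ there is a field $Z_{P,j}=\sum c_kY_k$, with smooth real coefficients, for which
\[
\F^{a_j}_{Z_{P,j}}\big(B(P,\rho_j)\cap K\big)\subset M\setminus K
\]
and $\sum|c_k|+|\dv Z_{P,j}|\le C_1$ on a neighborhood of these trajectories. The fields are \emph{straight} if $Z_{P,j}=\re(cX_k)$, where the constant $c\in\C$ and the index $k$ may depend on $P$ and $j$, $|c|\le C_1$, and $|X_k(P)|\ge1/C_1$. The fields in \cite[Remark 2]{MS} are straight.

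\begin{theorem}\label{main}
Assume the flow condition. Then \eqref{CE} holds for $0\le q\le m-1$ in each of the following cases, where $C_2>0$ is arbitrary.
\begin{enumerate}
\item[(i)] $\rho_j\ge C_2a_j^{1+1/r}$, where $r=\max_{P\in K}\dim_\C\operatorname{span}\{X_k(P)\}$.
\item[(ii)] The Levi form has at most one zero eigenvalue at each point, the fields are straight, and $\rho_j\ge\exp(-C_2/a_j^2)$.
\item[(iii)] At each point of $K$, the null space of the Levi form has complex dimension at least two and is spanned by the $X_k$. The radii $\rho_j$ are arbitrary.
\end{enumerate}
\end{theorem}

\emph{Remark 1}: Since $r\le m-1$, we have $1+1/r>1+2/(2m-1)$. Thus (i) strengthens Theorems 1 and 2 of \cite{MS} in all dimensions. In Examples 2--4 of that paper $r=1$, and the range becomes $C_3\le2$. The fields in \cite{MS} have unit length. The bound on the $c_k$ is used there tacitly, in estimating $|Z_{P,j}u|$ by $|Yu|$; it follows from unit length when the $X_k$ have constant rank.

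Neither (i) with $r=1$ nor (ii) can be improved.

\begin{theorem}\label{sharp}
Let $m\ge2$, and let $\rho(a)$ be a positive function.
\begin{enumerate}
\item[(a)] If $\rho(a)/a^2\to0$ as $a\to0$, there is a smooth bounded pseudoconvex domain in $\C^m$ whose boundary has at most one zero Levi eigenvalue at each point, satisfies the flow condition with $s=1$ and $\rho_j=\rho(a_j)$, and fails \eqref{CE} for $q=1$.
\item[(b)] If $a^2\log(1/\rho(a))\to\infty$, there is such a domain for which the fields are straight.
\end{enumerate}
\end{theorem}

\emph{Remark 2}: The fields in Theorem \ref{sharp} have bounded length, not unit length. We do not know the best exponent if unit length is insisted upon. Nor do we know whether (i) is optimal when $r\ge2$ and the $X_k$ do not span the null space.

The proof of Theorem \ref{main} has two further consequences, which replace the cone conditions in Examples 1, 2, and 4 of \cite{MS}. For related results on comparable eigenvalues, see \cite{CSS}.

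\begin{corollary}\label{comp}
Suppose that $m\ge3$ and that all Levi eigenvalues are comparable. For $1\le q\le m-2$, \eqref{CE} holds if and only if $M$ contains no germ of a complex manifold of dimension $m-1$.
\end{corollary}

\begin{corollary}\label{porous}
Suppose that the Levi form has at most one zero eigenvalue at each point. Assume that for all $j$, each $P\in K$ is joined to a point at distance at least $\exp(-C_2/a_j^2)$ from $K$ by a curve $\gamma:[0,a_j]\to M$ with $\dot\gamma=\sum c_k(t)Y_k(\gamma)$, $|c_k|\le C_1$. Then \eqref{CE} holds for all $q$.
\end{corollary}

The proof of Theorem \ref{main} runs as follows. The microlocal estimates of \cite{MS} reduce it to a statement about functions. Using many $j$ at once, we show that the constant in the basic flow estimate need only be bounded, rather than small. For (i) it then suffices to count overlaps inside thin slabs. For (ii) we use slabs of variable thickness and C\'ordoba's argument \cite{Cor} for the planar Kakeya maximal function. For (iii), an identity of Lelong--Jensen type prevents the Levi form from vanishing to infinite order along its null directions, unless it vanishes identically along them.

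\section{Results for CR-dimension one}\label{one}

Let $m=2$. Near $P\in M$, take coordinates $(z,t)\in\R^2\times\R$ with $\partial_t$ transverse to $H$. A short closed polygon $\gamma$ in the $z$-plane, starting at $z_\gamma$, lifts to a complex tangential curve from $(z_\gamma,t)$ to a point $(z_\gamma,R_\gamma(t))$.

We say that the \emph{return condition} holds at $P$ if there are such coordinates, an open box $Q\times I\ni P$ relatively compact in the chart, a constant $C_0$, and numbers $0<\rho_\sigma\le a_\sigma$ with $a_\sigma^3/\rho_\sigma\to0$ as $\sigma\to0^+$, with the following property. For all $z$ in the projection of $K\cap(Q\times I)$, outside a set whose area tends to zero with $\sigma$, the disc $B(z,a_\sigma)$ contains a closed polygon $\gamma$ with at most $C_0$ sides whose translates satisfy
\begin{equation}\label{return}
\sigma/C_0\le|R_{\gamma+e}(t)-t|\le\sigma,\qquad t\in I,\quad |e|<\rho_\sigma .
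\end{equation}

\begin{theorem}\label{loops}
Let $m=2$, and let $g$ be smooth and strictly plurisubharmonic near $M$. If the return condition holds at every point of $K\setminus\{g=0\}$, then \eqref{CE} holds for $q=0,1$.
\end{theorem}

This criterion reaches beyond the potential theoretic ones. We use $(\widetilde P)$ in its weakest form, which is implied by $(P)$: there is a constant $C$ such that for every $A$ there is a $C^2$ function $\psi$, on the part of $\Omega$ near $b\Omega$, with $\Hs_\psi(\xi)\ge A|\xi|^2$ and $|\partial\psi(\xi)|^2\le C\Hs_\psi(\xi)$.

\begin{theorem}\label{example}
There is a smooth bounded pseudoconvex domain $\Omega\subset\C^2$ whose boundary satisfies the hypothesis of Theorem \ref{loops}, but neither $(P)$ nor $(\widetilde P)$. Its complex Green operators and its $\db$-Neumann operator $N_1$ are compact.
\end{theorem}

The weakly pseudoconvex points of $b\Omega$ lie over a plane set with many holes, of such small total capacity that $(\widetilde P)$ fails. On a Hartogs domain the return maps around the holes commute. Ours are affine maps that do not commute. Then $N$ holes provide about $N^2$ commutators, and these suffice to produce a displacement at every scale $\sigma$.

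\section{Proof of Theorem \ref{main}}\label{p1}

Call $u_\nu\in C^\infty(M)$ a \emph{test sequence} if $u_\nu\to0$ weakly in $L^2(M)$, $\|Yu_\nu\|$ is bounded, and $u_\nu\to0$ in $L^2_{loc}(M\setminus K)$. Let $K^*\subset K$ be the complement of the largest open set on which all test sequences tend to zero in $L^2_{loc}$. This is an analogue of the zero set of the compactness multipliers of \cite{CS}.

\begin{lemma}\label{reduce}
If $K^*=\emptyset$, then \eqref{CE} holds for all $q$.
\end{lemma}

\begin{proof}
Let $m\ge3$ and $1\le q\le m-2$. Section 4 of \cite{MS} shows, using only $L(X_k,\overline{X_k})\le C\lambda_0$, that the coefficients of a smooth $(0,q)$-form with small support satisfy
\[
\|Yu_J\|\lesssim\|\db_Mu\|+\|\db_M^*u\|+\|u\|.
\]
On $M\setminus K$ there are local subelliptic estimates. Take a weakly null sequence of smooth forms, bounded in the graph norm. After a partition of unity its coefficients are test sequences, so it tends to zero. Hence the graph norm embeds compactly in $L^2$, which is \eqref{CE}. The cases $q=0,m-1$ follow from $q=1,m-2$ (\cite[end of Section 4]{MS}).

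If $m=2$, we may add fields until the $Y_k$ span $H$. The last requirement on a test sequence then follows from the others, by H\"ormander's estimate. So $K^*=\emptyset$ gives $\|u\|^2\le\varepsilon\|Yu\|^2+C_\varepsilon\|u\|_{-1}^2$ for all smooth functions. Section 5 of \cite{MS} derives \eqref{CE} from this inequality and closed range.
\end{proof}

The next lemma is in the spirit of the construction of the Levi core (\cite{DM,Tre}).

\begin{lemma}\label{ideal}
If $f$ is smooth near $P\in K^*$ and vanishes on $K^*$, then $Y_kf(P)=0$ for all $k$.
\end{lemma}

\begin{proof}
We may take $f$ real. If $Y_kf(P)\ne0$, there is a flow box $W$ about $P$ with $Y_k=\partial_{x_1}$ and $K^*\cap W\subset\{x_1=0\}$. The one-dimensional Sobolev inequality gives $\int_{W\cap\{|x_1|<\delta\}}|u|^2\lesssim\delta(\|u\|^2+\|Y_ku\|^2)$. Test sequences tend to zero away from $\{x_1=0\}$, hence near $P$. This contradicts $P\in K^*$.
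\end{proof}

An \emph{exit system} of duration $a$ for a compact set $E$ is a finite family $(A_i,Z_i,t_i)$ of the following kind. The open sets $A_i$ cover $E$, and $0\le t_i\le a$. The smooth fields $Z_i$ satisfy $|Z_iu|\le C|Yu|$ with a fixed $C$, and $\F^{t_i}_{Z_i}(\overline{A_i})$ is defined and misses $K^*$. The \emph{cost} of the system is the least $\kappa$ such that
\[
\sum_i\int_{A_i}\Big(\int_0^{t_i}g(\F^t_{Z_i}x)\,dt\Big)^2dx\le\kappa\int_Mg^2\qquad\text{for all }g\ge0 .
\]

\begin{lemma}\label{exit}
Let $W$ be a compact neighborhood of $P_0$. If $K^*\cap W$ has exit systems of durations $a_j\to0$ and cost at most $\kappa<\infty$, then $P_0\notin K^*$.
\end{lemma}

\begin{proof}
For the $j$-th system there are $b_j<\infty$ and a compact $F_j\subset M\setminus K^*$ such that, for $G\ge0$,
\[
\sum_i\int_{A_i}\int_0^{t_i}G(\F^t_{Z_i}x)\,dt\,dx\le b_j\int_MG,\qquad
\sum_i\int_{A_i}G\circ\F^{t_i}_{Z_i}\le b_j\int_{F_j}G .
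\]
Pass to a subsequence with $a_{j+1}<a_j$ and $a_{j+1}b_j\le2^{-j}$. For smooth $u$, put $f=|u|$, $g=C|Yu|$, and
\[
S_j=\{f/(8a_j)<g\le f/(8a_{j+1})\}.
\]
These sets are disjoint. Let $\gamma$ be a trajectory of the $j$-th system, $y$ its endpoint, and $\mu=\max_\gamma f$. Splitting according to the size of $g$, we get
\[
\mu^2\le f(y)^2+2\int_\gamma fg\,dt
\le f(y)^2+\frac{\mu^2}4+2\mu\int_\gamma g1_{S_j}\,dt+16a_{j+1}\int_\gamma g^2\,dt .
\]
The third term is at most $\mu^2/4+4(\int_\gamma g1_{S_j}dt)^2$. Integrate over the starting points and sum over $j\le J$. On the neighborhood $U_J$ of $K^*\cap W$ covered by each of the first $J$ systems,
\[
\frac J2\int_{U_J}f^2\le\sum_{j\le J}b_j\int_{F_j}f^2+(4\kappa+16)\int_Mg^2 .
\]
A test sequence tends to zero on $F_j$ and on $W\setminus U_J$. Therefore $\limsup\int_W|u_\nu|^2\lesssim1/J$ for every $J$.
\end{proof}

\begin{proof}[Proof of (i)]
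Write $a=a_j$ and $\rho=C_2a^{1+1/r}$, so that $a^2\lesssim\rho\lesssim a$. Choose a maximal $\rho/2$-separated set $\{P_i\}\subset K$. With $Z_i=Z_{P_i,j}$ and $t_i=a$, small neighborhoods $A_i\subset B(P_i,\rho)$ of $\overline{B(P_i,\rho/2)}\cap K$ form an exit system for $K$.

Suppose that the trajectories from $A_i$ and from $A_{i_0}$ have a common point. Along all of them $Y_k=Y_k(P_{i_0})+O(a)$, as vectors in $\C^n$. So $P_i-P_{i_0}$ has length $O(a)$ and lies within $O(\rho+a^2)=O(\rho)$ of the span of the $Y_k(P_{i_0})$. This span has real dimension at most $2r$, so there are $O((a/\rho)^{2r})$ such $i$. The divergence bound controls the Jacobians. By the Cauchy--Schwarz inequality the cost is $O(a^2(a/\rho)^{2r})=O(1)$. Apply Lemmas \ref{exit} and \ref{reduce}.
\end{proof}

For (ii) and (iii) we need two formulas. Let $\theta$ be a local real $1$-form with kernel $H$, such that $\omega=d\theta$ satisfies $\omega(V,JV)\ge0$ on $H$. The Levi null space is the kernel of $\omega|_H$. Since $d\omega=0$,
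\begin{multline}\label{closed}
\omega([V,V'],W)=V\omega(V',W)-V'\omega(V,W)+W\omega(V,V')\\
+\omega([V,W],V')-\omega([V',W],V).
\end{multline}

Next, let $D\subset H$ be a local subbundle, and let $x_i$ be functions whose differentials restrict to a coframe of $D$. Let $V_i$ be the dual frame of $D$. The brackets $[V_l,V_i]$ are \emph{vertical}, that is, they annihilate $x$. Fix $x^0$, take coordinates $y$ on $\{x=x^0\}$, and extend them to be constant along the integral curves of the fields $\sum\xi_iV_i$ ($\xi$ constant) that start on this fiber. The charts $(x,y)$ can be taken uniformly smooth in $x^0$. In them $V_i=\partial_i+B_i$ with $B_i$ vertical, and
\[
R:=\sum(x_i-x_i^0)V_i=\sum(x_i-x_i^0)\partial_i .
\]
Computing $[R,V_i]$ from both expressions gives $(R+1)B_i=\sum_l(x_l-x_l^0)[V_l,V_i]$. Hence, for $|\xi|=1$,
\begin{equation}\label{gauge}
|B_i(x^0+t\xi,y)|\lesssim\int_0^t\max_l|[V_l,V_i]|(x^0+t'\xi,y)\,dt' .
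\end{equation}

\begin{proof}[Proof of (ii)]
Suppose $P_0\in K^*$. In a small neighborhood of $P_0$, the fields $Z_{P,j}$ involve only indices $k$ with $X_k(P_0)\ne0$. Let $D$ be spanned by the real and imaginary parts of one such $X_k$. On $K$, $D$ is the Levi null space, so it contains all the $Y_k$. Put $\delta=\dist(\cdot,K^*)$.

Apply \eqref{closed} at a point of $K^*$ to $V_1,V_2$ and any section $W$ of $H$. The first two terms on the right vanish by Lemma \ref{ideal}. The third vanishes because $\omega(V_1,V_2)$ has one sign and is zero at the point. The last two vanish because $\theta([V_i,W])=-\omega(V_i,W)=0$ there. So $[V_1,V_2]$, which lies in $H$ at the point, is a null vector. It is also vertical, hence zero. Thus $|[V_1,V_2]|\lesssim\delta$.

Write $a=a_j$ and $\rho=\exp(-C_2/a^2)$, with $j$ large. Tile the $x$-plane by squares of side $a$. Fix one of them, $S$, with center $x^0$, and use the chart above. Let $B$ be the closed disc about $x^0$ whose radius is a large fixed multiple of $a$, and set
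\[
\ell(y)=\rho+\max_{x\in B}\delta(x,y).
\]
This function is uniformly Lipschitz. Each $Y_k$ differs from a section of $D$ by $O(\delta)$, so \eqref{gauge} gives
\begin{equation}\label{vert}
|V_iy|+|Y_ky|\lesssim\ell(y),\qquad x\in B .
\end{equation}

Fix a small constant $\eta$. Choose $y_i$ so that, with $d_i=\eta\ell(y_i)$, the balls $B(y_i,d_i)$ cover the relevant part of the fiber and the balls $B(y_i,d_i/5)$ are disjoint. For any fixed $C$, the balls $B(y_i,Cd_i)$ have bounded overlap once $\eta$ is small. Fix $i$ and write $d=d_i$. For each square $Q$ of a grid of mesh $d$ that meets $S$, let $A_Q$ be the product of the open double of $Q$ with $B(y_i,d)$. Keep only the boxes that meet $K^*$. If there are any, then $\ell(y_i)\lesssim a$, so we may assume $d\le a$.

We assign a flow to each box. If $\ell(y_i)\le2\rho$, then $\overline{A_Q}\subset B(P,\rho)$ for some $P\in K^*$, and we use $Z_{P,j}$. If $\ell(y_i)>2\rho$, there is $x^1\in B$ with $\delta(x^1,y_i)\ge\ell(y_i)/2$. We then use the constant combination of $V_1,V_2$ whose projection carries the center of $Q$ to $x^1$. After rescaling time, the field is in both cases $\cos\alpha\,W_1+\sin\alpha\,W_2$ and the time is $O(a)$. Here $(W_1,W_2)$ is one of the finitely many pairs $(V_1,V_2)$, $(\re X_k,\im X_k)$.

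Let $w_\alpha$ be the plane field given by the $x$-components of this field at $y=y_i$, and let $\gamma_Q$ be its trajectory from the center of $Q$. By \eqref{vert} and Gronwall's inequality, the image of $A_Q$ at time $t$ lies within $O(d+a\ell(y_i))=O(d)$ of $(\gamma_Q(t),y_i)$. In the second case the final image therefore misses $K^*$, for small $\eta$. Intersecting all boxes with a thin neighborhood of $K^*$ produces an exit system.

To estimate its cost, let $T_Q$ be the set of grid squares within $Cd$ of $\gamma_Q$. For a grid square $e$, let $g_e$ be the $L^2$-norm of $g$ on $e\times B(y_i,Cd)$. By Minkowski's inequality, $A_Q$ contributes at most $Cd^2(\sum_{e\in T_Q}g_e)^2$. We may treat each pair $(W_1,W_2)$ separately. With $N=2+a/d$, we claim that
\begin{equation}\label{cordoba}
\sum_{Q'}\#(T_Q\cap T_{Q'})\lesssim N^2\log N\qquad\text{for every }Q .
\end{equation}
Let $\alpha,\alpha'$ be the angles of $Q,Q'$. Choose uniformly smooth plane coordinates with $w_\alpha=\partial/\partial\xi_1$ and $\gamma_Q\subset\{\xi_2=0\}$. Then
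\[
w_{\alpha'}\xi_2=\sin(\alpha'-\alpha)\,w_{\alpha+\pi/2}\xi_2,
\]
and the last factor has constant sign and size comparable to $1$. Suppose that the center of $Q'$ has $|\xi_2|\in[pd,(p+1)d)$ with $p$ large, and that $T_{Q'}$ meets $T_Q$. Then $|\sin(\alpha'-\alpha)|\gtrsim pd/a$. So $\gamma_{Q'}$ has $|\xi_2|\le Cd$ only during a time interval of length $O(a/p)$, and $\#(T_Q\cap T_{Q'})\lesssim N/(p+1)$. This bound is trivial for bounded $p$. There are $O(N)$ squares $Q'$ for each $p$, and $p\lesssim N$. This proves \eqref{cordoba}.

Schur's test for the matrix $\#(T_Q\cap T_{Q'})$ now gives
\[
d^2\sum_Q\Big(\sum_{e\in T_Q}g_e\Big)^2\lesssim d^2N^2\log N\sum_eg_e^2\lesssim a^2\log(1/\rho)\sum_eg_e^2,
\]
where $e$ ranges over the squares within $O(a)$ of $S$. Sum over $i$ and $S$, using bounded overlap. The cost is $O(a^2\log(1/\rho))=O(1)$, and Lemma \ref{exit} contradicts $P_0\in K^*$.
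\end{proof}

\begin{proof}[Proof of Corollary \ref{porous}]
The curves leave $P_0$, so some $X_k(P_0)\ne0$. Repeat the last proof with $\rho=c\exp(-C_2/a^2)$. If $\ell(y_i)\le2\rho$, then \eqref{vert} and Gronwall's inequality give $\delta\lesssim\rho$ along the curve starting from a point of $A_Q\cap K^*$. For small $c$ this is impossible. So only the second case occurs, and it does not use the flow condition.
\end{proof}

\begin{proposition}\label{rigid}
Suppose that the Levi null space at $P_0\in K^*$ has complex dimension $r\ge2$ and is spanned by the $X_k(P_0)$. Then $P_0$ lies on an $r$-dimensional complex manifold $S\subset K$ to which all the $Y_k$ are tangent.
\end{proposition}

\begin{proof}
Near $P_0$, write $H=D\oplus D'$, where $D$ is the smooth spectral subbundle of the $r$ smallest Levi eigenvalues and $D'$ is that of the others. Then $\omega(D,D')=0$, and $\omega$ is nondegenerate on $D'$. By the minimax principle, applied to the span of $r$ independent $X_k$, the $r$ small eigenvalues are comparable. Their sum $\lambda$ is smooth. On $K=\{\lambda=0\}$ the $Y_k$ span $D$.

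For sections $V,V'$ of $D$ we have $|\omega(V,V')|\le C\lambda$. A nonnegative $C^2$ function satisfies $|df|\lesssim\sqrt f$ locally. Applied to $\lambda$ and to $C\lambda+\omega(V,V')$, this shows that the gradient of $\omega(V,V')$ is $O(\sqrt\lambda)$. Take a section $W$ of $D'$ in \eqref{closed}. The first two terms on the right vanish. The last two are $O(\lambda)$, because $[V,W]$ and $[V',W]$ lie in $H$. Also $\theta([V,V'])=O(\lambda)$. Hence $[V,V']=O(\sqrt\lambda)$ modulo $D$.

Let $x:\C^n\to\C^r=\R^{2r}$ be complex affine, zero at $P_0$, and injective on $D_{P_0}$. Use the chart above, centered at $P_0$, and let $S=\{y=0\}$. On $S$ put $\Lambda(t\xi)=\int_0^t\lambda(t'\xi)\,dt'$ for $|\xi|=1$. By \eqref{gauge} and the Cauchy--Schwarz inequality, $|B_i|^2\lesssim|x|\Lambda$. Let $\alpha_i=\theta(\partial_i)=-\theta(B_i)$. For $V\in D$ and any tangent vector $B$,
\[
|\omega(V,B)|\lesssim|V|\big(\lambda|B|+|\theta(B)|\big).
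\]
Since $\theta(R)=0$, we get $(R+1)\alpha_i=\omega(R,\partial_i)=O(|x|(\lambda+|\alpha_i|))$. Gronwall's inequality along rays gives $|\alpha_i|\lesssim\Lambda$. Consequently
\begin{equation}\label{approx}
\omega(\partial_i,\partial_l)=\omega(V_i,V_l)+O(|x|\lambda+\Lambda)\qquad\text{on }S .
\end{equation}

Let $\beta$ be the Euclidean K\"ahler form of $\C^r$, and let $\vartheta=\frac12\iota_R\beta$, so that $d\vartheta=\beta$. The numbers $\omega(V_i,V_l)$ are the components of a $(1,1)$-form comparable to $\lambda\beta$. Because $r\ge2$, Stokes' theorem on $S$ gives
\[
\int_{|x|=t}\omega\wedge\vartheta\wedge\beta^{r-2}=\int_{|x|<t}\omega\wedge\beta^{r-1}.
\]
For a $(1,1)$-form, the integrand on the left is a positive constant times $t$ times the trace of the form on the complex tangent space of the sphere. Put $I(t)=\int_{|\xi|=1}\Lambda(t\xi)\,d\xi$. By \eqref{approx}, the left side is at least $t^{2r}(cI'-CI)$ for small $t$, and the right side is $O(t^{2r-1}I)$. Thus $tI'\le CI$, and $t^{-C}I(t)$ is nonincreasing.

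On the other hand, repeated use of Lemma \ref{ideal} gives $(\sum\xi_iV_i)^p\lambda(P_0)=0$ for all $p$ and $\xi$. So $I$ vanishes to infinite order at $0$, and hence identically. Then $\lambda=0$ and $B_i=0$ on $S$. That is, $S\subset K$ and $TS=D|_S$.
\end{proof}

\begin{proof}[Proof of (iii) and of Corollary \ref{comp}]
If $P_0\in K^*$, the trajectory of $Z_{P_0,j}$ from $P_0$ stays in $S\subset K$ for large $j$. This contradicts the flow condition and proves (iii).

For comparable eigenvalues, choose the $X_k$ to span $T^{1,0}M$. If there is no complex germ of dimension $m-1$, then $K^*=\emptyset$ by Proposition \ref{rigid}. Conversely, let $\{t=0\}$ be such a germ, in coordinates $(x,t)$. Then $Vt=O(|t|)$ for sections $V$ of $H$. Multiply a nonvanishing local $(0,q)$-form by $\varepsilon^{-1/2}\chi(x,t/\varepsilon)$, with $\chi$ a cutoff. As $\varepsilon\to0$, these forms have bounded graph norm and tend to zero weakly but not in norm. So \eqref{CE} fails.
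\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{p2}

We begin with tools that also serve in Section \ref{p4}. For smooth real $h,\phi$ on $\{|z|\le3\}$, $z=x+iy$, put
\[
\Phi=\phi(z)-\im(e^{-ih(z)}w),\qquad M_0=\{\Phi=0\}.
\]
The rotating factor is modeled on the worm domain \cite{DF}. Parametrize $M_0$ by $w=e^{ih}(t+i\phi)$, and set
\begin{equation}\label{fields}
\begin{aligned}
V_1&=\partial_x+b_1\partial_t,& b_1&=th_y+\phi_y+\phi h_x,\\
V_2&=\partial_y+b_2\partial_t,& b_2&=-th_x-\phi_x+\phi h_y .
\end{aligned}
\end{equation}
The field $X=V_1-iV_2$ satisfies $\overline Xz=\overline Xw=0$, so it spans $T^{1,0}M_0$. A computation gives $[V_1,V_2]=-\lambda\partial_t$, where
\begin{equation}\label{levi}
\lambda=t\Delta h+\Delta\phi+2(h_x\phi_y-h_y\phi_x)+|\nabla h|^2\phi .
\end{equation}
Since $\overline XXw=[\overline X,X]w=2i\lambda e^{ih}$, every ambient $C^2$ function satisfies
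\begin{equation}\label{hess}
\overline XX\psi=\Hs_\psi(X)+2i\lambda e^{ih}\psi_w .
\end{equation}
Taking $\psi=\Phi$ shows that the Levi form is $\Hs_\Phi(X)=\lambda$.

\begin{lemma}\label{bump}
\textup{(a)} Suppose that $|\phi|\le1/4$ and that $\lambda\ge0$ for $|t|\le2$. Let $g=|z|^2+|w|^2-1$. There is a smooth bounded pseudoconvex domain $\Omega\subset\{\Phi<0\}$ whose boundary is strictly pseudoconvex where $g>0$, lies in $M_0$ where $g\le0$, and contains $U_0=\{|z|<1/2,\,|t|<1/2\}\subset M_0$.

\textup{(b)} Let $M$ be a smooth compact pseudoconvex boundary in $\C^2$ without analytic discs. Let $F\subset O\subset M$, with $F$ compact and $O$ open. There are arbitrarily $C^\infty$-small pseudoconvex perturbations of $M$, supported in $O$, whose weakly pseudoconvex points all lie in $K\setminus F$. They again contain no discs.
\end{lemma}

\begin{proof}
Let $e(s)=\exp(As-1/s)$ for $s>0$, and $e(s)=0$ otherwise. Then $e'\ge Ae$ and $e''\ge(A-1)e'$. In (b), let $\Phi$ be a defining function of $M$. Pseudoconvexity gives $\Hs_\Phi(\xi)\ge-C(|\Phi|+|\partial\Phi(\xi)|)$ for unit $\xi$; this holds on $\{g\le3\}$ in (a) and near $M$ in (b). So at a zero of $\widetilde\Phi=\Phi+\kappa\sum e(f_i)$, $\kappa>0$, a unit vector with $\partial\widetilde\Phi(\xi)=0$ satisfies
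\begin{multline}\label{convexify}
\Hs_{\widetilde\Phi}(\xi)\ge\kappa\sum e'(f_i)\Big(\Hs_{f_i}(\xi)+(A-1)|\partial f_i(\xi)|^2\\
-C|\partial f_i(\xi)|-C/A\Big).
\end{multline}

For (a), use the single function $g$. The bracket is positive for large $A$. Let $\kappa$ be a regular value of $-\Phi/e(g)$ on $\{0<g<3\}$, so large that $\widetilde\Phi>0$ for $2\le g\le3$. Take the component of $\{g<3,\ \widetilde\Phi<0\}$ adjacent to $U_0$.

For (b) we spread positivity along curves, as in \cite{ET}. Since there are no discs, each $P\in F\cap K$ is joined to a strictly pseudoconvex point by an arbitrarily short trajectory of a nonvanishing complex tangential field (see \cite[Remark 2]{S04}, or use \eqref{gauge}). In a flow box inside $O$, let this field be $-\partial_{x_1}$, let $P=0$, and let the other point be $(-b,0)$. Put $f=\varepsilon-x_1-|x'|^2/\varepsilon$. Let $\chi(x_1)$ rise from $0$ to $1$ on $[-b-\varepsilon,-b]$. For small $\varepsilon$, the function $\chi e(f)$ has compact support in the box, and $\chi=1$ near the points of $K$ in this support.

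Finitely many of the sets $\{\chi e(f)>0\}$ cover $F\cap K$. Extend the functions to be constant along normals, and add $\kappa$ times their sum to $\Phi$. On unit complex tangent vectors $|\partial f(\xi)|$ is bounded below. So for large $A$, and then small $\kappa$, \eqref{convexify} gives strict pseudoconvexity at the moved points near $K$. Away from $K$ it persists because $\kappa$ is small. At the unmoved points the Levi form is unchanged. A disc in the new boundary would lie in $K\subset M$.
\end{proof}

\begin{lemma}\label{cap}
Given discs $B(p_i,r_i)\subset\C$, $r_i<1/2$, there is a function $0\le\xi\le1$ that vanishes on all of them and satisfies $\|1-\xi\|^2_{W^1(\C)}\le C\sum1/\log(1/r_i)$.
\end{lemma}

\begin{proof}
The function $g_i=\min\{1,\log^+(1/|z-p_i|)/\log(1/r_i)\}$ satisfies $\|g_i\|_{W^1}^2\le C/\log(1/r_i)$. Take $\xi=1-\sup g_i$.
\end{proof}

We now prove Theorem \ref{sharp}. As in Matheos' example (\cite{Mat,FS}), the masses carried by the holes will be rationally related.

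\smallskip
\emph{Step 1: holes and test functions.} Take $h=0$. At stage $k$ we choose $a=a_k$, a finite set $G_k\subset[-1,1]^2$, a radius $r_k$, and a large integer $\tau_k$. The \emph{holes} of this stage are the discs $B(p,r_k)$, $p\in G_k$. Let $\phi_p$ be smooth, strictly subharmonic in the hole, and equal to $\log|z-p|$ outside it. Put
\[
\phi^{k}=\sum_{i\le k}\frac1{\tau_i}\sum_{p\in G_i}\phi_p,\qquad
\vartheta=\frac{\tau_k}{2\pi}\Big(t+\sum_{i\le k}\frac1{\tau_i}\sum_{p\in G_i}\arg(z-p)\Big).
\]
Off the holes, the fields $V^k_1,V^k_2$ that belong to $\phi^k$ annihilate $\vartheta$.

We also construct decreasing compact sets $K_k\subset U_0$, lying over the complement of the closed holes of stages $\le k$, and real $v_k\in C_0^\infty(\operatorname{int}K_k)$ with $\|v_k\|=1$. Norms here refer to $dx\,dy\,dt$. Start with $\phi^0=0$ and any $K_0,v_0$. At stage $k$, fix a compact neighborhood $K'\subset\operatorname{int}K_{k-1}$ of the support of $v_{k-1}$. Let $a$ be very small, and write $\rho=\rho(a)$.
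\begin{itemize}
\item In case (a), let $N=\lfloor a^2/(400\rho^2)\rfloor$ and $G_k=(a\Z\times\frac aN\Z)\cap[-1,1]^2$, and let $r_k<a/(10N)$ be very small.
\item In case (b), let $N=1$, $G_k=a\Z^2\cap[-1,1]^2$, and $r_k=2\rho$.
\end{itemize}
By Lemma \ref{cap} and mollification, there is in both cases a smooth $0\le\xi\le1$ that vanishes on the discs $B(p,3r_k)$, with $\|1-\xi\|_{W^1}$ as small as we please.

Let $\tau_k$ be a multiple of $N\tau_{k-1}$, where $\tau_0=1$. Then $\vartheta$ is well defined modulo $1$. In each strip $la<x<(l+1)a$, $l\in\Z$, fix branches of the new arguments; there $\vartheta$ is well defined modulo $N$. Let $K_k$ consist of the points of $K'$ with
\[
\dist(z,G_k)\ge2r_k,\qquad \dist(\vartheta,\Z)\le1/10 .
\]
In case (a), remove in addition the \emph{exits}, where $\dist(x/a,\Z)>1/10$ and $\dist(\vartheta,N\Z)<1/2$.

Let $\chi,\eta$ be smooth and $1$-periodic. We require that $\chi$ be supported where $\dist(\cdot,\Z)<1/10$, with $\int_0^1\chi^2=1$. In case (a), let $0\le\eta\le1$ vanish near $\Z$ and equal $1$ near $[1/10,9/10]$. In case (b), let $\eta=0$. Define $v_k$ by normalizing
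\[
v_{k-1}\,\xi\,\chi(\vartheta)\big(1-\eta(x/a)1_{\{\dist(\vartheta,N\Z)<1/2\}}\big).
\]
This function is smooth and supported in $\operatorname{int}K_k$. As $\tau_k\to\infty$, we have $V^k\to V^{k-1}$, and $\vartheta$ becomes equidistributed modulo $N$ in the variable $t$. So the normalizing factor is as close to $1$ as we please, and up to this factor
\[
\|V^kv_k\|\le\|V^{k-1}v_{k-1}\|+C\sup|v_{k-1}|\Big(\|\nabla\xi\|+\frac{\sup|\eta'|}{a\sqrt N}\Big)+o(1).
\]
In case (a), $a\sqrt N\asymp a^2/\rho\to\infty$ as $a\to0$. We can therefore keep $\|V^kv_k\|$ bounded, and also arrange $|K_k|\le|K_{k-1}|/2$.

\smallskip
\emph{Step 2: the flows.} Write $V_i=V_i^k$, and let $P\in K_k$ lie over $z_0=(x_0,y_0)$. We move the part of $K_k$ over $\overline{B(z_0,\rho)}$ off $K_k$. Any time $O(a)$ will do, since the field can be multiplied by a constant. For small $a$ the trajectories stay in $\operatorname{int}K_{k-1}$. In case (b), use the straight field that translates $z_0$ to the nearest point of $G_k$.

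In case (a), shift $x$ by a multiple of $a$ so that $-2a<x_0\le-a$. The points of $G_k$ cut the line $x=a$ into gaps of length $a/N$. Continuations of $\vartheta$ from $0<x<a$ through adjacent gaps differ by $1$. Hence for each residue $l$ modulo $N$ there is a gap, with midpoint $y=c_l$ and $|c_l-y_0|\le a$, through which the value $\vartheta=l$ continues to the value $0$ modulo $N$ of the next strip. Set
\[
Z=fV_1+\big(fc_x-(y-c)f_x\big)V_2,
\]
where $f,c$ are smooth functions of $(x,\vartheta)$, $N$-periodic in $\vartheta$, chosen as follows.
\begin{itemize}
\item For $x\le a/10$ they do not depend on $\vartheta$, and $c=y_0$. The function $f$ equals $100\rho/a$ up to $x_0+\rho$, rises to $1$ by $x_0+2\rho$ with $|f_x|\le2/\rho$, and then stays $1$.
\item For $a/10\le x\le a/2$, we have $c=y_0$, $1/100\le f\le1$, and $|f_x|\lesssim1/a$. If $\dist(\vartheta,\Z)\le1/5$, then $f=1$. If $\dist(\vartheta,\Z)\ge1/4$, then $f=1/100$ on $[a/5,2a/5]$.
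\item For $a/2\le x\le9a/10$, we have $f=1$ and $|c_x|\lesssim1$. If $|\vartheta-l|\le1/4$, then $c$ moves from $y_0$ to $c_l$. From $x=9a/10$ on, $Z=V_1$.
\end{itemize}
Since $V_i\vartheta=0$, the field $Z$ preserves $dx\,dy\,dt$ and annihilates $(y-c)f$. On our trajectories, therefore, $|y-c|f\le100\rho^2/a\le a/(4N)$. In particular $|y-c|\le\rho$, and the coefficients of $Z$ are uniformly bounded near the trajectories.

Flow for time $3a/2-x_0$. Every trajectory reaches $x=x_0+2\rho$ within time $3a/100$, and later reaches $x=a/10$ with some value of $\vartheta$. After that it meets no hole. Indeed, if $\dist(\vartheta,\Z)\ge1/4$ it does not get past $x=2a/5$, and otherwise it can cross $x=a$ only within $a/(4N)$ of $c_l$. If $\dist(\vartheta,\Z)>1/5$, the endpoint is thus not in $K_k$. If $\dist(\vartheta,\Z)\le1/5$, the endpoint has $|x-3a/2|<a/10$ and $\dist(\vartheta,N\Z)\le1/5$, so it lies in an exit.

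\smallskip
\emph{Step 3: the domain in $\C^2$.} By compactness, finitely many of these fields serve all $P$, and they still work with a compact neighborhood $O_k\subset U_0$ of $K_k$ in place of $K_k$. Consider a $C^\infty$-small change of the graph $\im w=\phi^k$. Keep the coefficients of the fields with respect to the complex tangential lifts of $\partial_x,\partial_y$. The flow property for $O_k$, the bound on the divergence, and the bound on $\|Vv_k\|$ then persist. We choose all later modifications small enough to preserve them.

In particular, let the $\tau_k$ grow so fast that $\phi^k$ converges in $C^\infty$ to a function with $|\phi|\le1/4$, and apply Lemma \ref{bump}(a). The boundary contains no disc, because the holes are dense. Now apply Lemma \ref{bump}(b) for $k=1,2,\dots$, with $F$ the complement of $\operatorname{int}O_k$ and $O$ the complement of $K_k$. The $k$-th perturbation does not touch the trajectories or test functions of later stages, which lie in $K_k$. If the perturbations decrease fast enough, they converge to a smooth pseudoconvex boundary $M=b\Omega$ with $K\subset O_k$ for all $k$. It satisfies the flow condition.

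The $v_k$ tend to zero weakly, since $|K_k|\to0$, and $\db_Mv_k$ is bounded. For $m=2$ the estimates \eqref{CE} for $q=0$ and $q=1$ are equivalent (\cite[Section 5]{MS}). If they held, then $\|v_k-f_k\|\to0$, where $f_k$ is the Szeg\H o projection of $v_k$. Let $\mu$ be harmonic measure for a point $p\in\Omega$; its density is smooth and positive. Then $\int f_k^2\,d\mu=f_k(p)^2\to0$, so $\int v_k^2\,d\mu\to0$. As $v_k$ is real and normalized, this is absurd.

\smallskip
\emph{Step 4: higher dimensions.} Let $m\ge3$, and let $\delta$ be the boundary distance in $\Omega$. Composing $-\log\delta$ with a convex function, we obtain a smooth strictly plurisubharmonic $\Xi$ on $\Omega$ that equals $|p|^2-\log\delta(p)$ near $b\Omega$. The domain
\[
\{(p,\zeta)\in\Omega\times\C^{m-2}:|\zeta|^2<e^{-\Xi(p)}\}
\]
is smooth, and it is strictly pseudoconvex where $\zeta\ne0$. At $\zeta=0$ its Levi form is the direct sum of that of $b\Omega$ and a definite form. Near $K\times\{0\}$, let $X_1$ be the eigenvector field of the smallest eigenvalue with $X_1z=2$. It restricts to $X$ on $\zeta=0$. Extending coefficients independently of $\zeta$, we obtain the flow condition.

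It remains to lift the $v_k$. Make the same local construction over $\im w=\phi^k$, near the support of $v_k$. There the holomorphic function
\[
F=e^{i\tau_kw}\prod_{i\le k}\prod_{p\in G_i}(z-p)^{\tau_k/\tau_i}
\]
satisfies $\log|F|=\tau_k(\phi^k-\im w)\asymp-\tau_k|\zeta|^2$ on the boundary. As $X_1\zeta=O(|\zeta|)$, we have $|X_1F^l|\lesssim l\tau_k|\zeta|^2|F|^l$, uniformly in $k$.

Complete $X_1/|X_1|$ to an orthonormal frame $L_1,\dots,L_{m-1}$ with dual forms $\omega_i$. Let $u=v_k\chi_0(\zeta)F^l\,\overline{\omega_1}$, with $\chi_0$ a cutoff at $0$. Apart from terms of order zero, $\db_M^*u$ involves only $L_1$, and $\db_Mu$ involves only $\overline{L_i}$, $i>1$. The latter fields annihilate $F$, and at $\zeta=0$ they annihilate $v_k$. Laplace's method in $\zeta$ gives
\[
\limsup_{l\to\infty}\big(\|\db_Mu\|+\|\db_M^*u\|\big)/\|u\|\lesssim1+\|V^kv_k\| .
\]
At stage $k$, fix a large $l$, and add the resulting bound to the properties preserved in Step 3. On the final boundary we obtain normalized forms of bounded graph norm whose supports have measure tending to zero. So \eqref{CE} fails for $q=1$. \qed

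\section{Proof of Theorem \ref{loops}}\label{p3}

Choose the $Y_k$ to span $H$. We first show that $P\notin K^*$ if the return condition holds at $P$. Let $V_i=\partial_i+b_i\partial_t$ span $H$ near $\overline{Q\times I}$, and extend the $b_i$ to functions in $C_0^\infty(\R^3)$. Let $u$ be smooth and supported in a fixed compact set $W\subset Q\times I$, and let $E$ be the projection of $K\cap W$.

Take a dyadic partition $\sum_{k\ge0}\psi_k(\tau)^2=1$, with $2^{k-1}\le|\tau|\le2^{k+1}$ on the support of $\psi_k$ for $k\ge1$. Put $u_k=\psi_k(D_t)u$. With norms taken in the variable $t$, set
\[
f(z)=\|u(z,\cdot)\|,\qquad G(z)=f(z)+\|Vu(z,\cdot)\|,
\]
and define $f_k,G_k$ from $u_k$ in the same way. The commutators $[\sum\pm\psi_k(D_t),b_i\partial_t]$ have order zero, uniformly in $z$ and in the signs. Averaging over the signs gives $\sum G_k^2\lesssim G^2$. Integration by parts in $t$ gives $|\nabla f|\lesssim G$ and $|\nabla f_k|\lesssim G_k$.

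Let $k$ be large and $\sigma=c2^{-k}$, with $c=1/(32C_0)$. Write $a=a_\sigma$, $\rho=\rho_\sigma$. Let $\gamma\subset B(z,a)$ satisfy \eqref{return}, and put $R=R_{\gamma+e}$. On the fiber over $z_\gamma+e$, Taylor's formula gives, for $t\in I$,
\[
|u_k(R(t))-u_k(t)|\ge\frac\sigma{C_0}|u_k'(t)|-\sigma\int_{-\sigma}^\sigma|u_k''(t+t')|\,dt' .
\]
We have $\|u_k'\|\ge2^{k-1}f_k$ and $\|u_k''\|\le4^{k+1}f_k$. The decay of the convolution kernel gives $\|u_k'\|_{L^2(\R\setminus I)}\lesssim f$. Therefore
\[
\|u_k\circ R-u_k\|_{L^2(I)}\ge F(z_\gamma+e),\qquad F:=8c^2f_k-C2^{-k}f .
\]
Integrating along the lifts of $\gamma+e$ bounds the left side by $C\int_{\gamma+e}G_k$.

Let $B=B(z,2a)$ and $\Gamma=G_k+2^{-k}G$. Average over $|e|<\rho$. Since $\gamma$ has boundedly many sides and its $\rho$-neighborhood has area $O(a\rho)$, the mean of $F$ on $B(z_\gamma,\rho)$ is at most $C(a/\rho)^{1/2}\|\Gamma\|_{L^2(B)}$. Let $F_B$ be the mean of $F$ on $B$. The Sobolev--Poincar\'e inequality
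\[
\|F-F_B\|_{L^4(B)}\lesssim a^{1/2}\|\Gamma\|_{L^2(B)}
\]
shows that $F_B$ obeys the same bound, and then that
\[
\int_B(F^+)^2\lesssim\frac{a^3}\rho\int_B\Gamma^2 .
\]

Cover the nonexceptional points of $E$ by such discs, with bounded overlap. On the exceptional set $E_\sigma$, the embedding $W^1(\R^2)\subset L^4(\R^2)$ gives $\int_{E_\sigma}f_k^2\lesssim|E_\sigma|^{1/2}\int G_k^2$. Altogether,
\[
\int_Ef_k^2\le\varepsilon_k\int G_k^2+C4^{-k}\int G^2,\qquad\varepsilon_k\to0 .
\]
So $\sum_{k>k_0}\int_Ef_k^2\le o(1)\int G^2$ as $k_0\to\infty$, uniformly in $u$.

Now let $u$ run through a test sequence multiplied by a cutoff supported in $W$. For fixed $k$, the $u_k$ are weakly null, bounded in $W^1(\R^3)$, and uniformly rapidly decaying in $t$. So they tend to zero in $L^2$. Since $f^2=\sum f_k^2$, it follows that $\int_Ef^2\to0$. Moreover $f\to0$ in $L^2_{loc}(\R^2\setminus E)$, and $f$ is bounded in $L^4$. Hence $f\to0$ in $L^2$, and $P\notin K^*$.

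Thus $g=0$ on $K^*$. Suppose that $P\in K^*$, and let $X$ span $T^{1,0}M$ near $P$. By Lemma \ref{ideal}, applied twice, $Xg=\overline XXg=0$ at $P$. As $P\in K$, we have $[\overline X,X]=\alpha X+\beta\overline X$ at $P$. So $\overline XXz_l=\alpha Xz_l$ there, for each coordinate $z_l$ of $\C^n$. Hence $\overline XXg=\Hs_g(X)+\alpha Xg>0$ at $P$, a contradiction. So $K^*=\emptyset$, and Lemma \ref{reduce} applies. \qed

\section{Proof of Theorem \ref{example}}\label{p4}

\emph{Step 1: the domain.} For $k\ge k_0$, write $N=N_k=2^k$. Divide $[-2,2]^2$ into $16N^{10}$ dyadic squares of side $N^{-5}$. The \emph{holes of generation $k$} are the open discs of radius $r_k=2^{-N^{11}}$ about their centers. Each hole receives a kind and a mass from the following list:
\begin{align*}
\text{first kind:}&\quad 2^{-N^{12}-i},&&0\le i<N^6;\\
\text{second kind:}&\quad 2^{-N^{12}-lN^6},&&0\le l<2^{13}N^6 .
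\end{align*}
The list has at most $(2^7N^3)^2$ entries. We assign them so that every dyadic square of side $2^7N^{-2}$ contains a hole for each entry. Holes of different generations may overlap.

Fix a smooth $\beta\ge0$ of integral $1$ that is positive exactly on the unit disc. To a hole $B(p,r_k)$ of mass $\epsilon$ attach the function $\epsilon r_k^{-2}\beta((z-p)/r_k)$. Let $\mu$ and $\nu$ be the sums of these functions over the holes of the first and second kind, respectively. Generation $k$ contributes $O(2^{-N^{12}+(j+2)N^{11}})$ to their $C^j$-norms. So $\mu$ and $\nu$ are smooth, and they are small in $C^1$ when $k_0$ is large.

On $\{|z|<3\}$, with zero boundary values, solve
\[
\Delta h=\mu,\qquad \Delta\phi+2(h_x\phi_y-h_y\phi_x)+|\nabla h|^2\phi=\nu+3\mu .
\]
For large $k_0$ the second operator is a small perturbation of $\Delta$. So smooth solutions exist, and $|h|,|\phi|\le1/4$. By \eqref{levi},
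\[
\lambda=\nu+(t+3)\mu\asymp\mu+\nu,\qquad|t|\le2 .
\]
Let $\Omega$ and $g$ be as in Lemma \ref{bump}(a). Then $K$ lies over the set $E$ of points of the closed unit disc that belong to no hole.

\smallskip
\emph{Step 2: return maps of squares.} The coefficients in \eqref{fields} are affine in $t$. So lifting a plane path gives an affine map between fibers. We claim that for a small square $S$ parallel to the axes, traversed counterclockwise from its lower left corner,
\begin{equation}\label{holonomy}
R_{bS}(t)=At+B,\qquad A=\exp\Big(-\int_S\mu\Big),\qquad -B\asymp\int_S(\mu+\nu).
\end{equation}
The formula for $A$ is Green's theorem for $h_y\,dx-h_x\,dy$.

To find $B$, lift the bottom side starting from $t=0$, and then lift all vertical segments. This gives a graph $t=T(x,y)$ with $|T|\le1$ and $T_y=b_2$. The function $e=T_x-b_1(x,y,T)$ vanishes on the bottom side and satisfies $e_y=-h_xe-\lambda$. Hence $-e\asymp\int\lambda\,dy$ on the top side. The lift of $bS$ follows the graph along the bottom and right sides. Along the top side, $(t-T)_x=h_y(t-T)-e$, so $T-t\asymp\int_S\lambda$ at the upper left corner. Descending the left side multiplies $T-t$ by a factor comparable to $1$. This proves \eqref{holonomy}.

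\smallskip
\emph{Step 3: the return condition.} It suffices to produce displacements comparable to $2^{-p}$ for every large integer $p$. Choose $k$ with $2N_k^{12}\le p<2N_{k+1}^{12}$, write $N=N_k$, and set
\[
d=\tfrac12N_{k+1}^{-5},\qquad\rho=d/8,\qquad a=2^9N^{-2}.
\]
Then $a^3/\rho=O(1/N)$.

There are $O(N)$ holes of generations $\le k/10$. The points of $E$ within $2a$ of one of them lie in $O(N)$ annuli of width $2a$, whose total area is $O(1/N)$. These points form the exceptional set. The holes of generations $>k/10$ have radius less than $d/8$. The centers of the holes of generations $\le k+1$ are distinct points of $d\Z^2$. The holes of generations $\ge k+2$ have total mass at most $2^{-2p}$, because $N_{k+2}^{12}>2^{11}p$.

Let $z\in E$ be nonexceptional. Write $p=2N^{12}+i+lN^6$, with $i,l$ in the ranges above. Within $a/2$ of $z$ there are holes of generation $k$, of the first and second kind, whose masses satisfy $\epsilon_1\epsilon_2=2^{-p}$. Take the squares of side $d$ concentric with them, and translate both by a vector of length less than $\rho$. Call the results $S_1,S_2$. Each contains its hole and meets no other hole of generation $\le k+1$.

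Let $R_2(t)=A_2t+B_2$ be the return map of $bS_2$. Let $R_1(t)=A_1t+B_1$ be that of the loop which runs straight from the lower left corner of $S_2$ to that of $S_1$, goes around $S_1$, and retraces the segment. Conjugation does not change the slope of an affine map. So \eqref{holonomy} gives
\[
|A_1-1|\asymp\epsilon_1,\quad|B_1|\lesssim1,\quad|A_2-1|\le2^{-2p},\quad|B_2|\asymp\epsilon_2 .
\]
The commutator of the two loops is a polygon with at most $20$ sides. Its return map is the translation
\[
(R_2R_1)^{-1}R_1R_2(t)=t+\frac{(A_1-1)B_2-(A_2-1)B_1}{A_1A_2},
\]
whose size is comparable to $2^{-p}$. Thus the return condition holds at every point of $K$ with $g<0$. By Theorem \ref{loops}, the complex Green operators of $b\Omega$ are compact.

\smallskip
\emph{Step 4: the $\db$-Neumann operator.} Section \ref{p3} gives $K^*=\emptyset$. So the completion $W_Y$ of $C^\infty(b\Omega)$ in the norm $\|f\|+\|Yf\|$ embeds compactly in $L^2(b\Omega)$. Identify a collar with $b\Omega\times(0,\delta_0)$, using the boundary distance $\delta$.

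For a $(0,1)$-form $u\in\operatorname{dom}(\db^*)$ that is smooth on $\overline\Omega$, the quantity $\|\db u\|+\|\db^*u\|$ controls the $L^2$-norms of the following: $u$ and its antiholomorphic derivatives (the Kohn--Morrey estimate); $\delta\nabla u$ (ellipticity, applied to $\delta u$); and the complex tangential derivatives of $u$ (the maximal estimate in $\C^2$, \cite{Der}). The $Y_k$, extended independently of $\delta$, differ from complex tangential fields by $O(\delta)$. Also, $\partial_\delta$ is the sum of an antiholomorphic field and a tangential one.

Hence a set bounded in the graph norm is bounded in $L^2(0,\delta_0;W_Y)$, and its $\delta$-derivatives are bounded in $L^2(0,\delta_0;W^{-1}(b\Omega))$. By the Aubin--Lions lemma in the collar and Rellich's lemma in the interior, it is relatively compact in $L^2(\Omega)$. Since smooth forms are dense in the graph norm, $N_1$ is compact.

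\smallskip
\emph{Step 5: failure of $(\widetilde P)$.} The sum of $1/\log(1/r)$ over all holes is $O(\sum_{k\ge k_0}1/N_k)$. For large $k_0$, the function $\xi$ of Lemma \ref{cap} is therefore not almost everywhere zero on $\{|z|<1/4\}$. Multiplying it by a cutoff, we obtain a bounded real $v\in W^1$, $v\ne0$, compactly supported in $U_0$, that vanishes wherever $\lambda\ne0$.

Suppose that $(\widetilde P)$ holds, and let $\psi$ correspond to $A$. A small translation $w\mapsto w+i\varepsilon$ moves the support of $v$ into $\Omega$. Composing with it, we may assume that $\psi$ is $C^2$ near this support. Put $J=\int v^2\Hs_\psi(X)\,dx\,dy\,dt$. By \eqref{hess} and integration by parts,
\[
J=\int v^2\,\overline XX\psi\lesssim\int(|\nabla v|+|v|)\,|v|\,|X\psi|\lesssim\|v\|_{W^1}J^{1/2}.
\]
Hence $A\|v\|^2\lesssim J\lesssim\|v\|_{W^1}^2$, with constants independent of $A$. This is impossible for large $A$. So $(\widetilde P)$ fails, and with it $(P)$. \qed

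\begin{thebibliography}{99}
\bibitem{Mat} P. Matheos, \emph{A Hartogs domain with no analytic discs in the boundary for which the $\db$-Neumann problem is not compact}, Ph.D. thesis, UCLA, 1997.
\end{thebibliography}

\end{document}
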